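\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}[section]
\titleformat{\section}[block]{\large\bfseries\filcenter}{Section\,\thesection.}{0.3em}{}
\titleformat{\subsection}[block]{\normalsize\bfseries}{\thesubsection.}{0.3em}{}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\title{On Thermalization and Uniqueness of Steady States\\ for Hard Spheres with a Thermal Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
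\maketitle
\tableofcontents

\begin{abstract}
In this article, we prove that a thermal wall drives a finite system of hard spheres to equilibrium at every density. We consider $N$ hard spheres in a bounded strictly convex container with Maxwell's boundary condition and a positive accommodation coefficient. No relation is assumed between $N$, the diameter of the spheres and the size of the container. We first treat a constant wall temperature. On each connected component of the configuration space, every absolutely continuous initial law converges in total variation to the Gibbs measure. We then treat an arbitrary wall temperature. On each component the process is irreducible and has at most one absolutely continuous steady state. When this state exists, it attracts every absolutely continuous initial law. In the proof, which has a loose analogue in the unsealed condition of Chen and Wang, a sphere pinned on the wall acts as a new piece of wall for the remaining spheres.
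\end{abstract}

\section{Introduction}\label{s1}

\subsection{Introduction}

Thermalization is the process by which a mechanical system takes on the temperature of its container. The standard model of the container goes back to Maxwell \cite{Max}. A molecule which strikes the wall is either reflected specularly or sent back with a random velocity drawn at the temperature of the wall. This law is the usual boundary condition in rarefied gas dynamics \cite{Sone}, and it is a common thermostat in molecular dynamics \cite{TTKB}. Its use rests on two expectations. If the wall temperature is constant, the system should approach the Gibbs measure. If the temperature varies, the steady state should be unique. The first is the ergodic hypothesis for a system in contact with a heat bath. The second is one of the basic mathematical questions on heat conduction \cite{BLR}.

For isolated hard spheres, the ergodic hypothesis has a long history. In 1970, Sinai proved it for two discs on a torus \cite{Sin}. After contributions by many authors, Sim\'anyi completed the proof for any number of spheres on a torus in 2013 \cite{Sim13}. He also treated two spheres in a box \cite{Sim99}. These proofs rely on the hyperbolicity of semi-dispersing billiards. They do not apply in a strictly convex container, whose wall is focusing.

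With a random wall, the case of one particle is well understood \cite{Eva,CPSV,BF}. For interacting particles, Goldstein, Lebowitz and Presutti constructed the process for smooth potentials \cite{GLP}. The closest result to ours is due to Goldstein, Kipnis and Ianiro \cite{GKI}. They proved existence and uniqueness of the steady state, and convergence to it, for a variable wall temperature and a long-range repulsive potential. Hard spheres are not covered. There are also results for particles which do not collide with each other \cite{EJ,KY} and for a one-dimensional model \cite{CP}. At vanishing density, the Boltzmann equation has been derived from hard spheres for long times without walls \cite{DHM}, and for short times with walls which randomize the direction of motion \cite{LB}. Its steady states with a nearly isothermal wall are studied in \cite{EGKM}. We know of no earlier proof of thermalization, or of uniqueness of the steady state, for an arbitrary number of hard spheres of a given diameter.

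The difficulty is that the noise is very degenerate. It acts on one velocity at a time, and only at the wall. In a dense packing, a sphere can be caged by its neighbors and never come near the wall.

Our method loosely resembles an idea of Chen and Wang \cite{CW}. They study the stationary Boltzmann equation in a vessel whose boundary has an open part, where the solution is known. They call the vessel \emph{unsealed} if every other boundary point sees the open part after a bounded number of reflections. Control then spreads from the open part to the whole boundary in finitely many steps. A similar pattern appears in the $N$-body billiard, and we borrow their term. The wall plays the role of the open part, and contacts between spheres play the role of reflections. We show that a sphere which sees the wall can be added to the wall, so that every sphere is reached after at most $N$ steps. The estimates of \cite{CW} are not used.

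We now formulate the problem. Let $\Omega\subset\R^d$ be the region available to the centers of the spheres, and let $n(x)$ be its outward unit normal. The wall has temperature $T(x)$ and accommodation coefficient $\alpha(x)$.

\begin{Assumption}\label{as}
\leavevmode
\begin{enumerate}
\item $d\ge2$, and $\Omega$ is bounded, open and convex. Its boundary is $C^1$ and contains no line segment.
\item $T:\partial\Omega\to(0,\infty)$ and $\alpha:\partial\Omega\to(0,1]$ are Borel functions.
\end{enumerate}
\end{Assumption}

For $N$ spheres of diameter $\eps>0$, the configuration space is
\[
\cC=\{X=(x_1,\dots,x_N)\in\Omega^N:\ |x_j-x_k|>\eps\ \text{ for } j\ne k\}.
\]
We write $z_j=(x_j,v_j)$ and $Z=(X,V)\in\cC\times\R^{dN}$. The spheres move on straight lines. If $x_k-x_j=\eps\omega$ with $|\omega|=1$ and $\lambda=(v_j-v_k)\cdot\omega>0$, the velocities become
\begin{equation}\label{coll}
v_j'=v_j-\lambda\omega,\qquad v_k'=v_k+\lambda\omega .
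\end{equation}
A sphere whose center reaches $x\in\partial\Omega$ is reflected specularly with probability $1-\alpha(x)$. With probability $\alpha(x)$ it receives a new velocity, whose density on $\{v\cdot n(x)<0\}$ is
\begin{equation}\label{wall}
m_{T(x)}(v)\,|v\cdot n(x)|,\qquad m_T(v)=(2\pi)^{-\frac{d-1}{2}}\,T^{-\frac{d+1}{2}}\,e^{-\frac{|v|^2}{2T}} .
\end{equation}

For an absolutely continuous initial law $\mu$, the successive times $\sigma_1<\sigma_2<\cdots$ of the wall hits are almost surely well defined; see \textbf{Section \ref{s5}}. We kill the process $Z_t$ at $\sigma_\infty=\lim\sigma_i$ and write $\mu P_t$ for its law at time $t$. A \emph{steady state} is an absolutely continuous probability measure $\pi$ with $\pi P_t=\pi$ for all $t\geq0$. The process cannot leave a connected component of $\cC$, so we work on one component at a time. The total variation norm is denoted by $\|\cdot\|$.

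\begin{theorem}\label{t1}
Suppose that \textbf{Assumption \ref{as}} holds and that $T$ is constant. Let $N\ge1$ and $\eps>0$ be arbitrary, and let $\cK$ be a connected component of $\cC$. Let $G_\cK$ be the probability measure on $\cK\times\R^{dN}$ with density proportional to $e^{-|V|^2/2T}$. Then, for every absolutely continuous probability measure $\mu$ on $\cK\times\R^{dN}$, we have $\sigma_\infty=\infty$ almost surely and
\begin{equation}
\lim_{t\to\infty}\|\mu P_t-G_\cK\|=0 .
\end{equation}
\end{theorem}

In particular, by Birkhoff's theorem, time averages converge almost surely to Gibbs averages. Our second theorem allows any temperature profile.

\begin{theorem}\label{t2}
Suppose that \textbf{Assumption \ref{as}} holds. Let $N\ge1$ and $\eps>0$ be arbitrary, and let $\cK$ be a connected component of $\cC$.
\begin{enumerate}
\item Let $A\subset\cK\times\R^{dN}$ have positive Lebesgue measure. From almost every point of $\cK\times\R^{dN}$, the process spends a positive time in $A$ with positive probability.
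\item There is at most one steady state on $\cK\times\R^{dN}$. If a steady state $\pi$ exists, its density is positive almost everywhere. Moreover, for every absolutely continuous probability measure $\mu$ on $\cK\times\R^{dN}$, we have $\sigma_\infty=\infty$ almost surely and $\|\mu P_t-\pi\|\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The restrictions on the initial law cannot be dropped. Spheres at rest stay at rest, and $\cC$ is disconnected if, for example, the container is too narrow for two spheres to pass each other. When $\cC$ is connected, the limit in \textbf{Theorem \ref{t1}} is the full canonical measure.
\end{remark}

\begin{remark}
We do not prove that a steady state exists when $T$ is not constant, and we obtain no rate of convergence. Walls with flat or concave parts are not covered.
\end{remark}

\subsection{Organization of the article}

Both theorems follow from one rigidity statement, \textbf{Theorem \ref{rigid}}. Roughly, a quantity which is conserved by the dynamics, and which ignores the velocity of a sphere at the wall, is constant on each component. To obtain convergence in total variation, we need this for sequences of asymptotically conserved quantities. We call such sequences \emph{colorings}.

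In \textbf{Section \ref{s2}}, we recall the basic facts on hard-sphere dynamics and introduce colorings. In \textbf{Section \ref{s3}}, we define unsealed colorings. We show that pinning one sphere at a boundary point gives a coloring for $N-1$ spheres in a smaller domain.

In \textbf{Section \ref{s4}}, we prove that the new coloring is again unsealed. The reason is that the pinned sphere can kick any sphere which touches it. \textbf{Theorem \ref{rigid}} then follows by induction on $N$. Passing noise inward one particle at a time is also the principle behind the controllability of chains \cite{EPR,EJ}, where the order of the particles is fixed in advance.

In \textbf{Section \ref{s5}}, we prove \textbf{Theorem \ref{t1}} and \textbf{Theorem \ref{t2}}. The martingale argument there is in the spirit of the zero--two law \cite{Der}.

In \textbf{Section \ref{s6}}, we prove a geometric proposition used in the induction. It rests on the classical fact that a vector field with vanishing ray transform is a gradient \cite{Sha}.

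\section{Preliminaries}\label{s2}

In this section, we introduce the domains which occur in the induction and the language in which it is carried out. We write $B(p,r)$ and $\bar B(p,r)$ for open and closed balls.

\subsection{Tables, arcs and flights}

\begin{definition}
A \textbf{table} is a set $D$ obtained by removing finitely many closed balls of radius $\eps$ from $\Omega$, together with a relatively open set $\partial'D\subset\partial D$ such that:
\begin{enumerate}
\item $\partial D\setminus\partial'D$ has surface measure zero.
\item Near each point of $\partial'D$, the set $D$ coincides either with $\Omega$ or with the exterior of one of the balls.
\end{enumerate}
We call the point a \textbf{wall point} in the first case and a \textbf{sphere point} in the second.
\end{definition}

The outward normal of $D$ is again denoted by $n$. The set $\Omega$ is a table with $\partial'\Omega=\partial\Omega$. For $p\in\partial'D$, we put
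\begin{equation}\label{Dp}
D_p=D\setminus\bar B(p,\eps),\qquad
\partial'D_p=\big(\partial'D\setminus\bar B(p,\eps)\big)\cup\big((\partial B(p,\eps)\cap D)\setminus\{p\pm\eps n(p)\}\big).
\end{equation}
We call $p$ \emph{generic} if $\partial B(p,\eps)\cap\partial D$ has surface measure zero. In that case $D_p$ is a table. Distinct spheres meet in a set of surface measure zero, and $\partial D$ has finite surface measure. Hence all but countably many $p$ are generic.

Let $\cC_N(D)$ be the configuration space of $N$ spheres with centers in $D$. We include time in the phase space:
\[
\cP_N(D)=\R\times\cC_N(D)\times\R^{dN},\qquad \cP_0(D)=\R .
\]
The free motion of $\zeta=(t,X,V)$ is $\zeta(s)=(t+s,X+sV,V)$. An \emph{arc} is a maximal open interval of a free motion inside $\cP_N(D)$. When a label $j$ is fixed, we write $\zeta=(z_j,\eta)$, where $\eta$ consists of the time and the other $N-1$ spheres.

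A \emph{boundary state} has one center $x_j\in\partial'D$ with $v_j\cdot n(x_j)\ne0$, the other centers in $D$, and all distances larger than $\eps$. A \emph{collision state} has all centers in $D$, one pair with $x_k-x_j=\eps\omega$ and $(v_j-v_k)\cdot\omega\ne0$, and all other distances larger than $\eps$. Each of these states is an end of exactly one arc. The flux measure $\gamma$ is
\[
|v_j\cdot n|\,dS(x_j)\,dv_j\,d\eta\qquad\text{and}\qquad \eps^{d-1}|(v_j-v_k)\cdot\omega|\,d\omega\,dv_j\,d\eta
\]
on the two kinds of states. A \emph{flight} is a finite chain of arcs, joined by the collision law \eqref{coll}, which begins and ends at boundary states.

\begin{proposition}\label{p21}
Let $D$ be a table and $N\ge1$.
\begin{enumerate}
\item Almost every point of $\cP_N(D)$ lies on a flight.
\item If a point is described by one end of its arc, or of its flight, and by the time $s$ to that end, then Lebesgue measure becomes $\gamma\otimes ds$. The collision law preserves $\gamma$, and so does the map from one end of an arc or of a flight to the other.
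\end{enumerate}
\end{proposition}

\begin{proof}
The boundary of $\cP_N(D)$ lies in finitely many $C^1$ hypersurfaces. The points where two constraints are active, or where a center lies on $\partial D\setminus\partial'D$, have surface measure zero. Hence the free motions through them fill a null set. By Sard's theorem, so do the free motions through grazing points. At the remaining boundary points, the map $(\zeta,s)\mapsto\zeta(s)$ is a local diffeomorphism, and its Jacobian is the density of $\gamma$. This gives the assertions on arcs. The collision law is an isometry in $V$ which changes the sign of $(v_j-v_k)\cdot\omega$, so it preserves $\gamma$.

We now use Alexander's theorem \cite{Ale}, see also \cite[Chapter 4]{GST}. It states that the hard-sphere flow in $\R^d$ is defined for all times and almost all data, has only binary non-grazing collisions, finitely many in bounded time, and preserves Lebesgue measure. The total momentum is almost everywhere nonzero, so some center leaves $D$ in each direction of time. Almost every trajectory avoids the above null set at all rational times. Hence its first exits are boundary states. The assertions on flights follow by composing those on arcs and collisions.
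\end{proof}

In view of \textbf{Proposition \ref{p21}}, the phrase ``almost every arc'' has the same meaning whether it refers to interior points or to either end.

\subsection{Colorings}

A \emph{color} is a sequence $a=(a_m)$ in $[-1,1]$. We write $a\equiv b$ if $a_m-b_m\to0$. A \emph{coloring} of a space is a sequence $\varphi=(\varphi_m)$ of Borel functions on it with values in $[-1,1]$. A single function is regarded as a constant sequence.

The relation $\equiv$ is Borel, so Fubini's theorem applies to it. A relation which holds almost everywhere remains so after substitution of a $C^1$ submersion. If $\varphi\equiv a$ almost everywhere, then every average of $\varphi$ with respect to a probability density is $\equiv a$, by dominated convergence. We use these facts without further comment.

We say that $\varphi(u,w)$ \emph{ignores} $u$ on a set $O$ if $\varphi(u,w)\equiv\varphi(\tilde u,w)$ for almost every $(u,\tilde u,w)$ with $(u,w)$ and $(\tilde u,w)$ in $O$. It \emph{locally ignores} $u$ if this holds in a neighborhood of each point.

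\begin{proposition}\label{p22}
Let $\varphi(u,w)$ be a coloring of an open subset $O$ of a product of manifolds.
\begin{enumerate}
\item If $\varphi$ ignores $u$, there is a coloring $g$ with $\varphi(u,w)\equiv g(w)$ almost everywhere.
\item Suppose that $\varphi(u,w)\equiv g(\theta,w)$ for almost every $(u,\theta,w)$, where $\theta$ ranges over a set of positive measure which may depend on $w$ but not on $u$. Then $\varphi$ ignores $u$.
\item If $\varphi$ locally ignores $u$, then for almost every $w$, the coloring $\varphi(\cdot,w)$ is almost everywhere of one color on each connected component of $\{u:(u,w)\in O\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first assertion, average $\varphi$ in $u$. The second follows from Fubini's theorem. For the third, cover $O$ by countably many open product sets on which $\varphi$ ignores $u$. For almost every $w$, the slice of each of them carries one color, and overlapping slices carry the same color.
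\end{proof}

\section{Boundary values of an unsealed coloring}\label{s3}

A coloring which is constant on arcs is extended to the ends of each arc by its value on that arc.

\begin{definition}\label{d31}
Let $D$ be a table. A coloring $\varphi$ of $\cP_N(D)$ is \textbf{unsealed} if it is constant on arcs and satisfies the following conditions.
\begin{itemize}
\item[(U1)] For almost every collision, the arcs before and after it have equivalent colors.
\item[(U2)] For every label $j$, we have $\varphi(y,w,\eta)\equiv\varphi(y,v,\eta)$ for almost every $(y,w,v,\eta)$ such that $x_j=y$ is a wall point and $w\cdot n(y)>0>v\cdot n(y)$.
\item[(U3)] For every label $k$, every sphere point $q$ and every compact set $K\subset D$, there is a neighborhood $U$ of $q$ such that $\varphi$ ignores $v_k$ on the set
\[
\{\zeta\in\cP_N(D):\ x_k\in U,\ x_l\in K\text{ for all }l\ne k\}.
\]
\end{itemize}
\end{definition}

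Thus the color forgets the velocity of a sphere at every point of $\partial'D$. For $D=\Omega$, condition (U3) is empty. We first show that forgetting a velocity forces the color to forget the position as well.

\begin{lemma}\label{l31}
Let $\varphi$ be constant on arcs, and let $G\subset\cC_N(D)$ be open. If $\varphi$ ignores $v_j$ on $\{X\in G\}$, then it locally ignores $z_j$ on this set.
\end{lemma}

\begin{proof}
Write $\varphi\equiv g(x_j,\eta)$. Let $B\times B'\subset G$ be a product of balls, where $B$ corresponds to $x_j$. Consider $\eta$ and $s>0$ such that the configurations of $\eta$ and $\eta(s)$ lie in $B'$. For $x,\tilde x\in B$, put $v=(\tilde x-x)/s$. The points $(x,v,\eta)$ and $(\tilde x,v,\eta(s))$ lie on one arc. Hence
\[
g(x,\eta)\equiv g(\tilde x,\eta(s))\qquad\text{for almost every }(x,\tilde x,s,\eta).
\]
The right-hand side does not involve $x$, and \textbf{Proposition \ref{p22}} applies.
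\end{proof}

We now pin the sphere $j$ at a boundary point. The part of the boundary which is available to it is
\[
\Sigma(\eta)=\partial'D\setminus\bigcup_{l\ne j}\bar B(x_l,\eps).
\]

\begin{proposition}\label{p31}
Let $\varphi$ be an unsealed coloring of $\cP_N(D)$, $N\ge1$, and fix a label $j$. For each generic $p\in\partial'D$ there is a coloring $\psi_p$ of $\cP_{N-1}(D_p)$, constant on arcs, with the following properties.
\begin{enumerate}
\item $\varphi(y,v,\eta)\equiv\psi_p(\eta)$ for almost every boundary state such that $y$ and $p$ lie in the same connected component of $\Sigma(\eta)$.
\item If $p$ is a sphere point and $K\subset D_p$ is compact, then $p$ has a neighborhood $U$ such that $\varphi(z_j,\eta)\equiv\psi_p(\eta)$ for almost every point with $x_j\in U\cap D$ and all centers of $\eta$ in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y_0\in\Sigma(\eta_0)$. Let $O$ be the set of $\eta$ whose centers lie in small balls around those of $\eta_0$. We claim that there are a neighborhood $\Sigma_0$ of $y_0$ in $\partial'D$ and a coloring $g$ of $O$ such that
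\begin{equation}\label{loc}
\varphi(y,v,\eta)\equiv g(\eta),\qquad g(\eta(s))\equiv g(\eta)
\end{equation}
for almost every $y\in\Sigma_0$, $v\in\R^d$ and $(\eta,s)$ with $\eta,\eta(s)\in O$.

\textbf{Case 1: $y_0$ is a wall point.} Take $\Sigma_0=\partial\Omega\cap B(y_0,r)$. We choose $r$ so small that $D$ coincides with $\Omega$ in this ball and that the ball stays at distance more than $\eps$ from the centers allowed in $O$. By (U2), there is a coloring $\Psi$ with $\varphi(y,v,\eta)\equiv\Psi(y,\eta)$ for almost every $(y,v,\eta)$, for both signs of $v\cdot n(y)$.

Let $y\ne y'$ be in $\Sigma_0$, let $s>0$, and put $v=(y'-y)/s$. By strict convexity, the open chord from $y$ to $y'$ lies in $D$ and is transversal to $\partial\Omega$ at both ends. Thus $(y,v,\eta)$ and $(y',v,\eta(s))$ are the ends of one arc, and each of them depends on $(y,y',s,\eta)$ through a local diffeomorphism. Hence
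\[
\Psi(y,\eta)\equiv\Psi(y',\eta(s))\qquad\text{for almost every }(y,y',s,\eta).
\]
By \textbf{Proposition \ref{p22}}, $\Psi$ ignores $y$, and \eqref{loc} follows.

\textbf{Case 2: $y_0$ is a sphere point.} Apply (U3) with $K$ the union of the closures of the small balls. Shrink $U$ so that $U\cap D$ is connected and $U$ is at distance more than $\eps$ from $K$. By \textbf{Lemma \ref{l31}} and \textbf{Proposition \ref{p22}}, we have $\varphi(z_j,\eta)\equiv g(\eta)$ for almost every $x_j\in U\cap D$, $v_j\in\R^d$ and $\eta\in O$. For every $s$, an open set of slow states $z_j$ stays in $U\cap D$ during the time $s$. This gives the second relation in \eqref{loc}. An arc with an end $(y,v,\eta)$, $y\in U$, spends a positive time in the set where $\varphi\equiv g$. This gives the first relation.

By \eqref{loc}, the boundary values of $\varphi$ locally ignore $(y,v)$. Define $\psi_p(\eta)$ as the average of $\varphi(y,v,\eta)$ over $|v|<1$ and over $y$ in a small connected neighborhood of $p$ in $\Sigma(\eta)$, whose size is a Borel function of $\eta$. Then the first assertion follows from \textbf{Proposition \ref{p22}}.

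By \eqref{loc} with $y_0=p$, the coloring $\psi_p$ is almost everywhere of one color on almost every arc. We replace it by an average along each arc. This makes it constant on arcs and preserves its class almost everywhere. The second assertion follows as in Case 2, with the small balls replaced by a compact neighborhood of $K$ in $D_p$.
\end{proof}

In particular, for generic $p$ and $p^*$,
\begin{equation}\label{pp}
\psi_p(\eta)\equiv\psi_{p^*}(\eta)\quad\text{for almost every $\eta$ such that $p$ and $p^*$ lie in one component of }\Sigma(\eta).
\end{equation}

\section{Rigidity of unsealed colorings}\label{s4}

The goal of this section is the following theorem.

\begin{theorem}\label{rigid}
Let $D$ be a table, $N\ge0$, and let $\varphi$ be an unsealed coloring of $\cP_N(D)$. Then, for each connected component $\cK$ of $\cC_N(D)$, the coloring $\varphi$ is almost everywhere of one color on $\R\times\cK\times\R^{dN}$.
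\end{theorem}

The induction step is the next proposition.

\begin{proposition}\label{p41}
In the setting of \textbf{Proposition \ref{p31}}, the coloring $\psi_p$ of $\cP_{N-1}(D_p)$ is unsealed for every generic $p\in\partial'D$.
\end{proposition}

\subsection{The unsealed property of $\psi_p$}

We prove \textbf{Proposition \ref{p41}} by three lemmas. Throughout, $r>0$ is so small that $\partial D\cap B(p,r)$ is a connected subset of $\partial'D$. In the first lemma, the sphere $j$ waits near $p$ while the others undergo an event.

\begin{lemma}\label{l41}
The coloring $\psi_p$ satisfies (U1) and (U2).
\end{lemma}

\begin{proof}
By an \emph{event} we mean a pair $(e^-,e^+)$ of states of the $N-1$ spheres in $D_p$, before and after either a collision or a change of velocity at a wall point as in (U2). We work in a small neighborhood of a fixed event. Choose $s,r>0$ such that the arc ending at $e^-$ and the arc starting at $e^+$ last longer than $3s$, and such that during this time all centers stay at distance more than $\eps+r$ from $p$.

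It suffices to find a nonempty open set of states $z_j$, with $x_j\in D\cap B(p,r)$, such that
\begin{equation}\label{wait}
\varphi(z_j,e^\pm)\equiv\psi_p(e^\pm)\qquad\text{for almost every }(z_j,e^\pm).
\end{equation}
Indeed, $\varphi(z_j,e^-)\equiv\varphi(z_j,e^+)$ almost everywhere by (U1) or (U2) for $\varphi$.

Suppose that $p$ is a wall point. Take the states $z_j$ whose free motion meets $\partial\Omega\cap B(p,r)$ at a time in $(-s,0)$ and at a time in $(0,s)$. By strict convexity, they form a nonempty open set. The arc starting at $(z_j,e^+)$ ends at a boundary state $(y,v_j,e^+(s'))$ with $0<s'<s$. By \textbf{Propositions \ref{p21}} and \textbf{\ref{p31}}, its color is almost everywhere equivalent to $\psi_p(e^+(s'))=\psi_p(e^+)$. The argument for $e^-$ is the same.

Suppose that $p$ is a sphere point. Choose a compact set $K\subset D_p$ which contains the centers of $e^\pm(\pm s')$ for $s\le s'\le2s$. Let $U\subset B(p,r)$ be given by the second part of \textbf{Proposition \ref{p31}}. Take the states $z_j$ which stay in $U\cap D$ during $[-2s,2s]$. Both arcs then spend a positive time in the set where $\varphi\equiv\psi_p$, and \eqref{wait} follows.
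\end{proof}

By \eqref{Dp}, there are two kinds of sphere points of $D_p$. We treat those inherited from $D$ first.

\begin{lemma}\label{l42}
The coloring $\psi_p$ satisfies (U3) at every sphere point $q$ of $D$ with $|q-p|>\eps$.
\end{lemma}

\begin{proof}
Fix $k\ne j$ and a compact set $K\subset D_p$. Choose $r$ such that $q$ and $K$ are at distance more than $\eps+r$ from $p$. For a small $\delta>0$, let $B^*\subset D\cap B(p,r)$ be a closed ball centered at $x^*=p-\delta n(p)$. Let $U$ be given by (U3) for $\varphi$, the point $q$ and the compact set $K\cup B^*$. Shrink $U$ so that it is at distance more than $\eps+r$ from $p$.

Let $\eta$ and $\tilde\eta$ differ only in $v_k$, with $x_k\in U$ and the other centers in $K$. Take $z_j$ close to $(x^*,-\Lambda n(p))$, where $\Lambda$ is large depending on $(\eta,\tilde\eta)$. Backward in time, the sphere $j$ reaches $\partial'D\cap B(p,r)$ before anything else happens to $\eta$ or $\tilde\eta$. Since $\psi_p$ is constant on arcs, \textbf{Proposition \ref{p31}} and (U3) give
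\[
\psi_p(\eta)\equiv\varphi(z_j,\eta)\equiv\varphi(z_j,\tilde\eta)\equiv\psi_p(\tilde\eta)
\]
for almost every such triple $(z_j,\eta,\tilde\eta)$. Each pair $(\eta,\tilde\eta)$ admits a nonempty open set of $z_j$. Hence $\psi_p$ ignores $v_k$.
\end{proof}

The last lemma is the main step. It shows that the surface of the pinned sphere is a new piece of wall.

\begin{lemma}\label{l43}
The coloring $\psi_p$ satisfies (U3) at every $q\in D$ with $|q-p|=\eps$ and $q\ne p\pm\eps n(p)$.
\end{lemma}

\begin{proof}
Fix $k\ne j$ and a compact set $K\subset D_p$. Let $K_1$ be an open neighborhood of $K$ with compact closure in $D_p$. Let $U_0$ be an open ball around $q$ with closure in $D$.

\textbf{Step 1: the geometry near $p$.} Let $a$ be a $C^1$ function such that $D=\{a>0\}$ near $p$ and $\nabla a(p)\neq0$. Put $b(x)=|x-q|-\eps$. The gradients of $a$ and $b$ at $p$ are independent, because $q-p$ is not parallel to $n(p)$. Complete $(a,b)$ to $C^1$ coordinates centered at $p$. Let $Q$ be a small open cube of half side $\rho$ in these coordinates. We require that $Q\cap\partial D\subset\partial'D$ and that $Q$ is at distance more than $\eps$ from $K_1$. If $p$ is a sphere point, we also require that $Q$ lies in the neighborhood given by (U3) for the label $j$ and the compact set $\overline{K_1}\cup\overline{U_0}$.

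Let $U\subset U_0$ be a small ball around $q$. For $x_k\in U$, the function $b_k(x)=|x-x_k|-\eps$ is $C^1$-close to $b$ on $\overline Q$. Hence it is strictly increasing in the coordinate $b$, negative for $b\le-\rho/2$ and positive for $b\geq\rho/2$. It follows that the sets
\[
Q\cap\{a=0,\ b_k>0\}\qquad\text{and}\qquad Q\cap\{a>0,\ b_k>0\}
\]
are connected, and that the sphere $\{b_k=0\}$ meets $Q\cap\partial D$ and is transversal to it. Fix a generic point $p^*\in Q\cap\partial D$ with $b(p^*)>\rho/2$. Put
\[
f=\psi_{p^*},\qquad O=\{\eta\in\cP_{N-1}(D):\ x_k\in U,\ x_l\in K_1\text{ for }l\ne j,k\}.
\]
Then $O\subset\cP_{N-1}(D_{p^*})$. By \eqref{pp}, we have $\psi_p\equiv f$ almost everywhere on $O\cap\{|x_k-p|>\eps\}$. It therefore suffices to prove that $f$ ignores $v_k$ on $O$. By \textbf{Proposition \ref{p22}}, it suffices to do so near each $\eta_0\in O$.

\textbf{Step 2: a kick.} We parametrize the states just before a collision of $j$ and $k$ by $(\omega,v_j,\eta)$, where $x_j=x_k-\eps\omega$ and $\lambda=(v_j-v_k)\cdot\omega>0$. Let $\eta'$ be $\eta$ with $v_k$ replaced by $v_k+\lambda\omega$. We claim that there is a state $(\omega_0,v_0,\eta_0)$ such that, for almost every $(\omega,v_j,\eta)$ near it,
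\begin{equation}\label{kick}
\varphi(x_j,v_j,\eta)\equiv f(\eta),\qquad \varphi(x_j,v_j-\lambda\omega,\eta')\equiv f(\eta').
\end{equation}

Suppose that $p$ is a sphere point. By \textbf{Lemma \ref{l31}}, $\varphi$ locally ignores $z_j$ when $x_j\in Q\cap\{a>0,\ b_k>0\}$ and $\eta\in O$. This set of $x_j$ is connected. Near $p^*$ we have $\varphi\equiv f$ by the second part of \textbf{Proposition \ref{p31}}. Hence $\varphi\equiv f$ almost everywhere on the whole set. Choose any collision with $\eta=\eta_0$ and $x_j\in Q\cap D$. The arcs before and after it spend a positive time in this set, and $f$ is constant on arcs. This gives \eqref{kick}.

Suppose that $p$ is a wall point. Let $(x_k,v_k)$ be the state of the sphere $k$ in $\eta_0$. Choose $y_0\in Q\cap\partial\Omega$ with $|y_0-x_k|=\eps$, and put $\bar\omega=(x_k-y_0)/\eps$ and $\nu=n(y_0)$. By convexity $\bar\omega\cdot\nu<0$, and by transversality $\bar\omega$ and $\nu$ are independent. We may thus choose $v_0$ with
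\[
(v_0-v_k)\cdot\bar\omega=1,\qquad v_0\cdot\nu=\tfrac12\,\bar\omega\cdot\nu .
\]
Then
\begin{equation}\label{sign}
v_0\cdot\nu<0<(v_0-\bar\omega)\cdot\nu .
\end{equation}
Choose $\omega_0$ close to $\bar\omega$ such that $x_j=x_k-\eps\omega_0$ lies in $\Omega$. By \eqref{sign}, the sphere $j$ has left the wall near $y_0$ shortly before the collision, and it returns to the wall near $y_0$ shortly after it. Both times tend to zero as $\omega_0\to\bar\omega$. During these times the spheres $j$ and $k$ touch only once, and no other event occurs if $\omega_0$ is close enough to $\bar\omega$.

The same description holds for all states near $(\omega_0,v_0,\eta_0)$. So each of the two arcs has an end at a boundary state with $x_j\in Q\cap\{a=0,\ b_k>0\}$, where $b_k$ is computed at the time of that end. This set is connected and contains $p^*$. The first part of \textbf{Proposition \ref{p31}}, and the constancy of $f$ on arcs, now give \eqref{kick}.

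\textbf{Step 3: conclusion.} By \eqref{kick} and (U1), we have $f(\eta)\equiv f(\eta')$ for almost every $(\omega,v_j,\eta)$ near $(\omega_0,v_0,\eta_0)$. The map $(\omega,v_j)\mapsto\lambda\omega$ is a submersion onto an open subset of $\R^d$. Hence the relation holds for almost every $\eta$ near $\eta_0$ and almost every new velocity $v_k+\lambda\omega$ in a fixed small ball. By \textbf{Proposition \ref{p22}}, $f$ ignores $v_k$ near $\eta_0$.
\end{proof}

\textbf{Lemmas \ref{l41}}, \textbf{\ref{l42}} and \textbf{\ref{l43}} prove \textbf{Proposition \ref{p41}}.

\subsection{The proof of Theorem \ref{rigid}}

Let $F$ be the set of configurations with one center on $\partial'D$, the other centers in $D$, and all distances larger than $\eps$. It is a $C^1$ hypersurface which bounds $\cC_N(D)$ on one side. We need the following proposition, whose proof is in \textbf{Section \ref{s6}}.

\begin{proposition}\label{p42}
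Let $N\ge1$ and let $\Phi$ be a locally constant map on $F$. Suppose that $\Phi$ takes the same value at the two ends of every open segment in $\cC_N(D)$ which meets $F$ transversally at both ends. Then $\Phi$ is constant on $F\cap\partial\cK$ for each connected component $\cK$ of $\cC_N(D)$.
\end{proposition}

\begin{proof}[The proof of Theorem \ref{rigid}]
We use induction on $N$, for all tables at once. For $N=0$, the space $\cP_0(D)$ is a single arc.

Let $N\ge1$ and $X_0\in F$, with the center $x_j$ on $\partial'D$. Choose a neighborhood $\Sigma_0\times B'$ of $X_0$ in $F$, where $\Sigma_0\subset\partial'D$ is connected and $B'$ is a product of balls. Choose a generic $p\in\Sigma_0$. Then $B'$ is a connected subset of $\cC_{N-1}(D_p)$. By \textbf{Proposition \ref{p41}} and the induction hypothesis, $\psi_p$ is almost everywhere of one color over $B'$. By \textbf{Proposition \ref{p31}}, so is $\varphi$ on the boundary states over $\Sigma_0\times B'$.

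We thus obtain a locally constant map $\Phi$ from $F$ to the equivalence classes of colors, such that $\varphi(t,X,V)$ belongs to $\Phi(X)$ at almost every boundary state. Suppose that a segment joins two points of $F$ transversally. Then an open set of arcs joins neighborhoods of these points. Since $\varphi$ is constant on arcs, $\Phi$ takes the same value at both points. By \textbf{Proposition \ref{p42}}, $\Phi$ is constant on $F\cap\partial\cK$.

Finally, almost every point over $\cK$ lies on a flight, and this flight ends over $F\cap\partial\cK$. By (U1) and \textbf{Proposition \ref{p21}}, the class of $\varphi$ is constant along almost every flight. This completes the proof.
\end{proof}

\section{Application to thermalization and steady states}\label{s5}

\subsection{Invariant sets and the flux of a steady state}

In this section $D=\Omega$. We remove the time from the boundary states and write $\gamma=dt\otimes\gamma_0$. Let $\Gamma^+$ and $\Gamma^-$ be the boundary states with $v_j\cdot n>0$ and $v_j\cdot n<0$. For $\xi\in\Gamma^+$, let $\xi^v\in\Gamma^-$ be the state in which the sphere at the wall has the new velocity $v$.

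By \textbf{Proposition \ref{p21}}, flights define a map from $\Gamma^-$ to $\Gamma^+$ which preserves $\gamma_0$ and $|V|$. The wall law sends absolutely continuous measures on $\Gamma^+$ to absolutely continuous measures on $\Gamma^-$. By induction, all wall hits are almost surely well defined for an absolutely continuous initial law.

\begin{lemma}\label{l51}
Let $\chi(Z)\in\{0,1\}$ be a Borel function which is constant on flights. Suppose that $\chi(\xi^v)\ge\chi(\xi)$ for almost every $(\xi,v)$. Then $\chi$ is almost everywhere constant on $\cK\times\R^{dN}$ for each component $\cK$.
\end{lemma}

\begin{proof}
The measure $G=e^{-|V|^2/2}\gamma_0$ is finite and is preserved by flights. Hence
\[
\int_{\Gamma^+}\chi\,dG=\int_{\Gamma^-}\chi\,dG=\int_{\Gamma^+}\int_{v\cdot n<0}\chi(\xi^v)\,m_1(v)\,|v\cdot n|\,dv\,dG(\xi).
\]
It follows that $\chi(\xi^v)=\chi(\xi)$ almost everywhere. So $\chi$ is an unsealed coloring, and \textbf{Theorem \ref{rigid}} applies.
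\end{proof}

\begin{lemma}\label{l52}
Let $\pi$ be a steady state on $\cK\times\R^{dN}$. Its density has a version $\rho$ which is constant on flights and positive almost everywhere on $\cK\times\R^{dN}$. For the process started from $\pi$, the expected number of wall hits in a Borel set $A\subset(0,\infty)\times\Gamma^+$ is $\int_A\rho\,dt\,d\gamma_0$.
\end{lemma}

\begin{proof}
Let $\beta^\pm$ be the measures on $(0,\infty)\times\Gamma^\pm$ which count the expected numbers of states before and after a wall hit. The expected occupation measure of $(t,Z_t)$ is $\rho\,dt\,dZ$.

Consider the points whose flight begins at a positive time. Describe them by this beginning and the elapsed time $s$. The process visits such a point exactly when it passes through the beginning of its flight. In these coordinates the occupation measure is therefore $\beta^-\otimes ds$. By \textbf{Proposition \ref{p21}}, it is also $\rho\,dt\,d\gamma_0\,ds$. Hence $\rho$ is almost everywhere independent of $s$. For a version which is constant on flights, we get $\beta^-=\rho\,dt\,d\gamma_0$. Using the ends of the flights in the same way, we get $\beta^+=\rho\,dt\,d\gamma_0$.

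The measure $\beta^-$ is the image of $\beta^+$ under the wall law. So, at almost every boundary state $(y,v,Z')\in\Gamma^-$,
\[
\rho(y,v,Z')\ge\alpha(y)\,m_{T(y)}(v)\int_{w\cdot n(y)>0}\rho(y,w,Z')\,w\cdot n(y)\,dw .
\]
Thus the indicator of $\{\rho>0\}$ satisfies the hypothesis of \textbf{Lemma \ref{l51}}. This gives the positivity.
\end{proof}

\subsection{The proof of Theorem \ref{t1} and Theorem \ref{t2}}

\begin{proof}[The proof of Theorem \ref{t2}]
Let $\chi$ be the indicator of the flights which spend no time in $A$, and after which the process almost surely spends no time in $A$. Since $\alpha>0$ and $m_T>0$, the hypothesis of \textbf{Lemma \ref{l51}} holds. The set $A$ has positive measure, so $\chi=0$ almost everywhere over $\cK$. From almost every initial point, the flight after the first wall hit therefore has $\chi=0$ with positive probability. This proves the first assertion.

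Now let $\pi=\rho\,dZ$ be a steady state on $\cK\times\R^{dN}$. By \textbf{Lemma \ref{l52}}, we have $\rho>0$ almost everywhere, so $\mu\ll\pi$. The process started from $\pi$ loses no mass. Hence $\sigma_\infty=\infty$ almost surely for $\pi$, and therefore for $\mu$.

Since $P_t$ is a contraction in total variation, we may assume by approximation that $\mu\le C\pi$ with $C\geq1$. Then $\mu P_t\le C\pi$ for all $t$, and $\|\mu P_t-\pi\|$ is nonincreasing. Suppose that it does not tend to zero. Then there are $\delta>0$ and Borel functions $u_m$ with $|u_m|\le1$ such that
\begin{equation}\label{contra}
\int u_m\,d(\mu P_{L_m}-\pi)\ge\delta,\qquad L_m=2m^2 .
\end{equation}

For $0\le t\le L_m$, put $h_m(t,Z)=P_{L_m-t}u_m(Z)$. This function is constant along flights. Its value just before a wall hit is the mean of its values just after the hit. Start the process from $\pi$. Then $h_m(t,Z_t)$, evaluated at the times $\min(\sigma_i,L_m)$, is a martingale bounded by $1$, and its increments are the jumps at the wall. The expected sum of their squares is at most $1$. By \textbf{Lemma \ref{l52}},
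\[
\int_0^{L_m}\!\!\int_{\Gamma^+}\int_{v\cdot n<0}|h_m(t,\xi^v)-h_m(t,\xi)|^2\,\alpha\,m_T(v)\,|v\cdot n|\,\rho(\xi)\,dv\,d\gamma_0(\xi)\,dt\le1 .
\]
Divide $(0,L_m)$ into $m$ intervals of length $2m$. One of them, say $(t_m-m,t_m+m)$, contributes at most $1/m$. From now on, let $m$ run over the powers of $2$, so that these contributions are summable. The weight in the integral is positive almost everywhere over $\cK$. Hence
\begin{equation}\label{jump}
h_m(t_m+t,\xi^v)-h_m(t_m+t,\xi)\to0\qquad\text{for almost every $(t,\xi,v)$ over $\cK$}.
\end{equation}

Put $\varphi_m(t,Z)=h_m(t_m+t,Z)$ on the flights over $\cK$ which are contained in $\{|t|<m\}$, and put $\varphi_m=0$ elsewhere. The coloring $\varphi$ is constant on flights, so it satisfies (U1). Each flight is contained in $\{|t|<m\}$ for large $m$, so \eqref{jump} gives (U2). By \textbf{Theorem \ref{rigid}}, there are numbers $c_m\in[-1,1]$ and a time $t$ such that
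\[
h_m(t_m+t,Z)-c_m\to0\qquad\text{for almost every }Z\in\cK\times\R^{dN}.
\]
For large $m$, we have $0\le t_m+t\le L_m$. By the Markov property and dominated convergence,
\[
\int u_m\,d(\mu P_{L_m}-\pi)=\int\big(h_m(t_m+t,\cdot)-c_m\big)\,d(\mu P_{t_m+t}-\pi)\le C\int|h_m(t_m+t,\cdot)-c_m|\,d\pi\to0 .
\]
This contradicts \eqref{contra}. Uniqueness follows by taking $\mu$ to be a second steady state.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t1}]
By \textbf{Theorem \ref{t2}}, it suffices to show that $G_\cK$ is a steady state. Consider the finite measure $e^{-|V|^2/2T}\gamma_0$ on the boundary states over $\cK$. Flights preserve it. So does the wall law, by \eqref{wall} and because $T$ is constant.

Starting from its normalization on $\Gamma^-$, the successive flights thus form a stationary sequence, which we extend to negative indices. Their durations are positive and stationary. By Poincar\'e's recurrence theorem, they almost surely have infinite sum in both directions. The suspension flow over this sequence is therefore defined for all times, and it preserves the product of the law of the sequence with $ds$. By \textbf{Proposition \ref{p21}}, the marginal of this product in $Z$ is a constant multiple of $G_\cK$. By the Markov property, the future of the suspension flow is the process started from $G_\cK$. Hence $G_\cK P_t=G_\cK$.
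\end{proof}

\section{The ray transform and the chords of a table}\label{s6}

In this section, we prove \textbf{Proposition \ref{p42}}. We begin with one domain in $\R^d$.

\begin{lemma}\label{l61}
Let $W\subset\R^d$ be a bounded open set whose boundary has finite surface measure. Suppose that, outside a closed set of surface measure zero, $\partial W$ is a $C^1$ hypersurface with $W$ on one side; call these points regular. Let $\Phi$ be a bounded Borel function on $\partial W$ which takes the same value at both ends of every chord with regular and transversal ends. For $e\ne0$ and $a\in W$, let $u_e(a)$ be the value of $\Phi$ at the first boundary point of the ray $\{a+se:s>0\}$. Then $u_e=u_{e'}$ almost everywhere, for all $e,e'\neq0$.
\end{lemma}

\begin{proof}
Extend $u_e$ by zero outside $W$, and let $M$ be the vector measure $\Phi\,n\,dS$ on $\partial W$. By the area formula, almost every line parallel to $e$ meets $\partial W$ in finitely many points, all of them regular and transversal. On such a line, $u_e$ is constant on each chord and agrees with $\Phi$ at both of its ends. Therefore $e\cdot\nabla u_e=-e\cdot M$ in the sense of distributions. Taking Fourier transforms, which are continuous, we obtain
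\[
i\,(e\cdot\xi)\,\widehat{u_e}(\xi)=-e\cdot\widehat M(\xi)\qquad\text{for all }\xi\text{ and all }e\ne0 .
\]
Fix $\xi\ne0$. Choosing $e\perp\xi$, we find that $\widehat M(\xi)=c(\xi)\xi$ for a scalar $c(\xi)$. Thus $\widehat{u_e}(\xi)=ic(\xi)$ whenever $e\cdot\xi\ne0$. The right-hand side does not depend on $e$.
\end{proof}

\begin{proof}[The proof of Proposition \ref{p42}]
Replacing $\Phi$ by the indicator of one of its values, we may assume that it takes values in $\{0,1\}$. For $X\in\cC_N(D)$ and $V\ne0$, let $u_V(X)$ be the value of $\Phi$ at the first point where the ray $\{X+sV:s>0\}$ leaves $\cC_N(D)$. We put $u_V(X)=0$ if this point is not in $F$. For $e\in\R^d$, write $\bar e=(e,\dots,e)$.

Fix a closed ball $B\subset\cC_N(D)$. Let $L=(L_1,\dots,L_N):\R^d\to\R^{dN}$ be linear, with each $L_i$ close to the identity. For $X\in B$, put
\[
W_X=\{a\in\R^d:\ X+La\in D^N\}.
\]
These sets are uniformly bounded, and the distances between centers in $B$ exceed $\eps$ by a fixed amount. So, if the $L_i$ are close enough to the identity, all distances in $X+La$ are larger than $\eps$ for $a\in\overline{W_X}$.

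The boundary of $W_X$ lies in the union of the sets $L_i^{-1}(\partial D-x_i)$. Since $\partial D$ has Lebesgue measure zero, Fubini's theorem shows that, for almost every $X$, any two of these sets meet in a set of surface measure zero. For such $X$, we have $X+La\in F$ for almost every $a\in\partial W_X$. Hence \textbf{Lemma \ref{l61}} applies to $W_X$ and the function $a\mapsto\Phi(X+La)$. It gives $u_{Le}(X+La)=u_{Le'}(X+La)$ for almost every $a\in W_X$. By Fubini's theorem again,
\begin{equation}\label{LL}
u_{Le}=u_{Le'}\quad\text{almost everywhere on $B$, for all }e,e'\ne0 .
\end{equation}

Taking $L_i=I$, we see that $u=u_{\bar e}$ does not depend on $e$, up to null sets. Since $d\ge2$, we can choose $e$ and $e'$ independent. For every $V$ close to $\overline{e'}$, there is an admissible $L$ with $Le=\bar e$ and $Le'=V$. By \eqref{LL}, we have $u=u_V$ almost everywhere on $B$. The function $u_V$ is constant in the direction $V$. Thus $V\cdot\nabla u=0$ in the interior of $B$ for an open set of $V$, and $u$ is almost everywhere constant on $B$. It follows that $u$ equals a constant $c_\cK$ almost everywhere on each component $\cK$.

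Finally, let $X_0\in F\cap\partial\cK$, with $x_j\in\partial'D$, and take $e=n(x_j)$. The direction $\bar e$ is transversal to $F$ at $X_0$, and $\Phi$ is constant near $X_0$. Hence $u_{\bar e}=\Phi(X_0)$ on a nonempty open subset of $\cK$. We conclude that $\Phi(X_0)=c_\cK$.
\end{proof}

\end{document}
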